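\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sK{\mathscr{K}}
\newcommand\sO{\mathscr{O}}
\newcommand\sU{\mathscr{U}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Free boundary regularity for degenerate-elliptic operators]{Regularity of the free boundary up to the degenerate boundary in obstacle problems for degenerate-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

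\begin{abstract}
We prove regularity of the free boundary, up to the boundary of the half-space, in the obstacle problem for operators $-y\tr(aD^2)-\langle b,D\rangle+c$ with inward-pointing drift, such as the Heston operator. The results hold in every dimension $d\geq2$, for variable coefficients and every Feller ratio, and the solution is not assumed to be monotone or convex. Near the degenerate boundary $\{y=0\}$, the free boundary is a $C^1$ graph tangent to that boundary, with no singular points in $\{y>0\}$. On the edge where the two meet there is a dichotomy. Either the solution leaves the obstacle like a multiple of $y$, up to an almost quadratic error, or the edge is locally a $C^{1,\alpha}$ manifold of codimension two and the order of contact is an explicit function of the coefficients and the normal direction. Points of the first kind can form an arbitrary closed set. For almost every constant perturbation of the source, however, they form a set of dimension less than $d-2$, and in the plane they do not occur.
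\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\sO$ be an open subset of $\HH:=\RR^{d-1}\times(0,\infty)$, where $d\geq2$, and write points as $X=(x,y)$. Let $\partial_0\sO$ consist of those points of $\partial\HH$ which are centers of half-balls contained in $\sO$, and put $\underline\sO:=\sO\cup\partial_0\sO$. This article concerns the obstacle problem
\begin{equation}\label{eq:OP}
\min\{Au-f,\ u-\psi\}=0\quad\hbox{a.e. on }\sO
\end{equation}
for the operator
\begin{equation}\label{eq:A}
Av:=-y\tr(aD^2v)-\langle b,Dv\rangle+cv.
\end{equation}
The drift points into $\HH$ along $\partial_0\sO$, and no boundary values are given there. We denote
$$
w:=u-\psi,\qquad \Omega:=\{X\in\underline\sO:w(X)>0\},\qquad \Gamma:=\underline\sO\cap\bar\Omega\setminus\Omega,\qquad \Sigma:=\Gamma\cap\partial\HH.
$$
We call $\Gamma$ the \emph{free boundary} and $\Sigma$ its \emph{edge}. Inside $\sO$, the free boundary is described by Caffarelli's theory \cite{Caf77,Caf98}, which allows singular points. Our purpose is to describe $\Gamma$ near $\Sigma$, and $\Sigma$ itself.

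\subsection{Relation to earlier work}
The Schauder theory for \eqref{eq:A} goes back to Daskalopoulos and Hamilton \cite{DH} and, in the elliptic form used here, to Feehan and Pop \cite{FP}. Feehan \cite{F} constructs solutions to \eqref{eq:OP} by a Perron method. For the Heston operator in the plane, Daskalopoulos and Feehan \cite{DF} bound $Du$ and $yD^2u$. In \cite[\S1.1]{DF} they raise the problem of extending the regularity theory of free boundaries to operators of this type.

The known results on that problem treat special cases. Shahgholian and Yeressian \cite{SY} prove that the free boundary for $\operatorname{div}(y^{2-\beta}Du)=\chi_{\{u>0\}}$, with $\beta>1$ and zero Dirichlet data on $\{y=0\}$, is a $C^1$ graph tangent to the fixed boundary; see \cite{SU} for the Laplacian. As observed in \cite{KJO}, this equation corresponds to the model operator $y\Delta+\beta\partial_y$. Kim, Jeon, and Oh \cite{KJO} treat the perpetual Heston put in the plane for every Feller ratio. They prove that the exercise boundary is a $C^1$ curve tangent to the axis and find its exact asymptotics. In \cite{JKO} they prove tangency of the time slices at finite maturity. Those two articles rely on the convexity and monotonicity of the put price.

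We know of no earlier description of the free boundary for general operators or obstacles, and of no result on the regularity of $\Sigma$ for \eqref{eq:OP} when $d\geq3$. Two difficulties arise. First, the tangential drift survives under blow-up, so the limiting operator is not self-adjoint and the usual monotonicity formulas are unavailable. Second, the linearized problem at the edge changes type with the Feller ratio $\beta$, which may vary along $\partial_0\sO$. It is a thin obstacle problem when $\beta<1$, whereas $\partial\HH$ is removable for bounded solutions when $\beta\geq1$.

\subsection{Hypotheses on the operator and the data}
We make the following assumption throughout.

\begin{assump}[Coefficients and data]\label{assump}
The functions $a,b,c,f$ belong to $C^2(\underline\sO)$ and $\psi$ belongs to $C^4(\underline\sO)$. The matrix $a$ is symmetric and positive definite on $\underline\sO$, and
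$$
b^d>0\quad\hbox{on }\partial_0\sO,\qquad h:=A\psi-f>0\quad\hbox{on }\underline\sO.
$$
\end{assump}

The condition $h>0$ is the usual non-degeneracy hypothesis. Our results are local, so it is only needed near the point considered. On $\partial_0\sO$ we define the \emph{Feller ratio} $\beta$ and the \emph{slope} $\ell$ by
$$
\beta:=b^d/a^{dd},\qquad \ell:=h/b^d.
$$
Fix $p>d$ and $\alpha_0\in(0,1)$. Recall that $C^{\alpha_0}_s$ is the H\"older space for the cycloidal distance $|X-X'|/(y+y'+|X-X'|)^{1/2}$, and that $v\in C^{2+\alpha_0}_s$ when $v$, $Dv$, and $yD^2v$ belong to $C^{\alpha_0}_s$ \cite{DH}.

\begin{defn}[Solution]\label{defn:solution}
A \emph{solution} is a function $u\in C(\underline\sO)\cap W^{2,p}_{\loc}(\sO)$ which obeys \eqref{eq:OP} and is of class $C^{2+\alpha_0}_s$ near each point of $\partial_0\sO$ that is not a limit of points of $\sO\cap\{u=\psi\}$.
\end{defn}

This includes the solutions of \cite[Theorem 1.7]{F} and, by \cite[Proposition 3.3]{DF}, those of \cite{DF}.

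\subsection{Statement of the main results}
Let $Q_r(z):=\{(x,y):|x-z|<r,\ 0\leq y<r\}$.

\begin{thm}[Structure of the free boundary near the degenerate boundary]\label{thm:graph}
Let $u$ be a solution and $X_0=(x_0,0)\in\Sigma$. There is an $r>0$ such that the following hold.
\begin{enumerate}
\item On $Q_r(x_0)$, the functions $Dw$ and $yD^2w$ are bounded, and $D_xw$ is continuous and vanishes on $\{w=0\}$. Moreover,
$$
w(X)=\ell(X_0)\,y+o(|X-X_0|).
$$
\item There is a $C^1$ function $g:B_r(x_0)\to[0,r)$, with $g(x_0)=0$, such that
$$
\Omega\cap\HH\cap Q_r(x_0)=\{(x,y)\in Q_r(x_0):y>g(x)\}.
$$
Thus $\Gamma\cap Q_r(x_0)=\{(x,g(x)):w(x,0)=0\}$, and $Dg=0$ on $\Sigma$. Every point of $\Gamma\cap\HH\cap Q_r(x_0)$ is regular in the sense of Caffarelli.
\end{enumerate}
\end{thm}

\begin{defn}[Degenerate and regular points of the edge]
A point $X_0\in\Sigma$ is \emph{degenerate} if
$$
w(X)=\ell(X_0)\,y+O(|X-X_0|^{2-\eps})\quad\hbox{for every }\eps>0.
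$$
Otherwise it is \emph{regular}.
\end{defn}

\begin{thm}[Regularity of the edge and order of contact]\label{thm:edge}
Let $u$ be a solution and $X_0=(x_0,0)$ be a regular point of $\Sigma$.
\begin{enumerate}
\item Near $X_0$, the edge consists of regular points and is a $C^{1,\alpha}$ hypersurface of $\partial\HH$, for some $\alpha>0$. On one side of it $w(\cdot,0)>0$, and on the other side $g>0$.
\item Let $\nu$ be its horizontal unit normal at $X_0$, pointing into $\{w(\cdot,0)>0\}$. Evaluate $a,b,\beta$ at $X_0$ and set
\begin{equation}\label{eq:tau}
\tau:=\frac{\langle b,\nu\rangle-\beta\langle a\nu,e_d\rangle}{\sqrt{a^{dd}\langle a\nu,\nu\rangle-\langle a\nu,e_d\rangle^2}}.
\end{equation}
If $\beta\geq1$, let $\gamma:=0$. If $\beta<1$, let $\gamma$ be the unique root in $(0,1-\beta)$ of
$$
\sin\pi(\gamma+\beta)=e^{\pi\tau}\sin\pi\gamma.
$$
Then, as $r\downarrow0$,
\begin{equation}\label{eq:rates}
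w(x_0+r\nu,0)=r^{1+\gamma+o(1)},\qquad g(x_0-r\nu)=r^{1+\gamma/\beta+o(1)}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Generic regularity of the edge]\label{thm:generic}
Suppose that $\beta\geq\beta_*>0$ on $\partial_0\sO$. Let $I$ be an interval such that $h>t$ on $\underline\sO$ for all $t\in I$. For $t\in I$, let $u_t$ be a solution with source $f+t$, and suppose that $u_t$ is non-decreasing in $t$. Then the following hold for almost every $t\in I$.
\begin{enumerate}
\item If $d=2$, then $u_t$ has no degenerate points, so its edge is discrete.
\item If $d\geq3$, the degenerate points of $u_t$ form a set of Hausdorff dimension at most $d-2-\min\{1,\beta_*\}$.
\end{enumerate}
\end{thm}

Monotonicity in $t$ is automatic for fixed Dirichlet data whenever the comparison principle holds.

\begin{rmk}[Optimality]
When $\beta\geq1$, \eqref{eq:rates} shows that $g$ is not $C^{1,\alpha}$ near a regular point for any $\alpha>0$. Thus the class $C^1$ in Theorem \ref{thm:graph} cannot be replaced by a H\"older class.

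At a regular point $Dw$ is discontinuous, because it vanishes on $\{y<g(x)\}$ while $\ell>0$. Hence the $C^1$ regularity up to $\partial_0\sO$ included in the statements of \cite[Theorem 1.7]{F} and \cite[Theorem 1.1]{DF} fails at such points, and we do not use it. An example of this discontinuity was given in \cite{KJO}.

Finally, let $\phi\geq0$ be a smooth function of $x$, and take $\psi=0$, $u=y+\phi$, and $f=Au$. Then $h>0$ near $\Sigma=\{\phi=0\}$, and every point of $\Sigma$ is degenerate. So the degenerate points can form any closed set, and an exceptional set of parameters in Theorem \ref{thm:generic} is unavoidable.
\end{rmk}

\subsection{The Heston operator}
For the generator of the Heston model \cite{Heston},
$$
Av=-\frac y2\left(v_{xx}+2\varrho\sigma v_{xy}+\sigma^2v_{yy}\right)-\left(c_0-q-\frac y2\right)v_x-\kappa(\theta-y)v_y+c_0v,
$$
with $\sigma,\kappa,\theta,c_0>0$ and $|\varrho|<1$, one finds
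$$
\beta=\frac{2\kappa\theta}{\sigma^2},\qquad \tau=\pm\frac{2(c_0-q-\varrho\kappa\theta/\sigma)}{\sigma\sqrt{1-\varrho^2}}\quad\hbox{for }\nu=\pm e_1.
$$
For $\nu=e_1$, the exponent of $g$ in \eqref{eq:rates} agrees with the one found for the put in \cite{KJO}. Our theorems apply wherever the payoff is smooth with $h>0$, and they apply equally to several assets driven by a common variance. Adding $t$ to $f$ amounts to subtracting $t/c_0$ from the payoff, so Theorem \ref{thm:generic} is a statement about almost every strike.

\subsection{Questions left open}
We do not refine the factors $r^{o(1)}$ in \eqref{eq:rates}; for the planar put, \cite{KJO} gives exact equivalents. Nor do we treat higher regularity of $\Sigma$, generic absence of degenerate points when $d\geq3$, or the parabolic problem.

\subsection{Outline and sources of the methods}
Section \ref{sec:linear} contains linear estimates, most of which come from the fact that $y$ is a strict subsolution.

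In \S\ref{sec:graph} we show that global Lipschitz solutions depend only on $y$, and we deduce Theorem \ref{thm:graph}. The passage from blow-ups to regularity uses Caffarelli's directional monotonicity argument \cite{Caf98}. Rescaling about moving contact points also appears in \cite{KJO}.

In \S\ref{sec:BH} we prove a boundary Harnack principle on $\Omega$ that needs no information about $\Sigma$. We follow the almost-positivity approach of De Silva and Savin \cite{DSS}, with $w$ itself as the barrier. See \cite{AS} for boundary Harnack principles with a right-hand side and \cite{AC} for their use on level sets.

In \S\ref{sec:blowup} we analyze a second blow-up, that of $w-\ell y$. The choice of scales and the blow-down of a convex contact set are taken from Caffarelli, Ros-Oton, and Serra \cite{CRS}. Here convexity must be proved for the limit. We then show that the limit decreases along the drift, which lets us treat all $\beta>0$ at once and reach the threshold $2-\eps$.

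In \S\ref{sec:rates} we compute the exponents. The vertical integration used there has a planar counterpart in \cite{KJO}, and direction-dependent exponents are known for non-symmetric stable operators \cite{DRSV,FRS23}. In \S\ref{sec:generic} we prove Theorem \ref{thm:generic}, following the strategy of \cite{FRS20,FR}.

\subsection{Notation}
A vector is \emph{horizontal} if its last component is zero, and we identify $\partial\HH$ with $\RR^{d-1}$. We abbreviate $Q_r:=Q_r(0)$ and, for $q>0$, write
$$
[U]_{q,Q}:=\Big(|Q|^{-1}\int_Q|U|^q\Big)^{1/q}.
$$
The constants $C$, and those implied by $\lesssim$, $\gtrsim$, and $\asymp$, may depend on the data and on $u$. They never depend on the scale or on the index of a sequence.

\section{Maximum principles and barriers}\label{sec:linear}
In \S\S\ref{sec:linear}--\ref{sec:rates}, the origin belongs to $\Sigma$ and we work in a small neighborhood of it. Set $L:=y\tr(aD^2)+\langle b,D\rangle$ and $H:=h+cw$. Since $Dw$ and $D^2w$ vanish a.e. on $\{w=0\}$, we have
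\begin{equation}\label{eq:w}
Lw=H\chi_\Omega\quad\hbox{a.e.},\qquad h_0\leq H\leq C,\qquad b^d\geq b_0,
\end{equation}
for some positive constants $h_0,b_0$. Let $L_0$ be $L$ with $a,b$ frozen at the origin. The rescaling $U\mapsto U(r\,\cdot)/r$ only replaces $a,b$ by $a(r\,\cdot),b(r\,\cdot)$. Lemmas \ref{lem:MP}--\ref{lem:cone} therefore also hold for the rescaled operators, and for $L_0$ on all of $\bar\HH$.

\subsection{Quoted estimates}
The interior Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} gives the following. If $U\geq0$ and $|LU|\leq F$ on $B_{2\rho}(X)$, where $\rho\leq y/4$, then
\begin{equation}\label{eq:Harnack}
\sup_{B_\rho(X)}U\leq C\Big(\inf_{B_\rho(X)}U+F\rho^2/y\Big).
\end{equation}
The Schauder estimate of \cite[Theorem 1.1]{FP}, restated as \cite[Theorem 3.5]{F}, says that
\begin{equation}\label{eq:Schauder}
\|U\|_{C^{2+\alpha_0}_s(\bar Q_1)}\leq C\Big(\|AU\|_{C^{\alpha_0}_s(\bar Q_2)}+\sup_{Q_2}|U|\Big)
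\end{equation}
for $U$ locally of class $C_s^{2+\alpha_0}$ on $Q_2$. The constant depends only on $d$, $\alpha_0$, $b_0$, the ellipticity of $a$, and the $C^{\alpha_0}_s$ norms of the coefficients. We apply \eqref{eq:Schauder} after rescaling.

\subsection{Maximum principles}
We call $U$ \emph{admissible} on a relatively open set $\sD\subset\bar\HH$ if it is locally Lipschitz on $\sD$ and belongs to $W^{2,p}_{\loc}(\sD\cap\HH)$. For a constant $F\geq0$, a continuous function $U\geq0$ is an \emph{$F$-subsolution} if it is admissible on $\{U>0\}$ and $LU\geq-F$ a.e. there. By Definition \ref{defn:solution}, $w$ is a $0$-subsolution.

\begin{lem}[Weak maximum principle]\label{lem:MP}
Let $\sD\subset\bar\HH$ be bounded and relatively open. If $U\in C(\bar\sD)$ is a $0$-subsolution on $\sD$ and vanishes on $\bar\sD\setminus\sD$, then $U=0$.
\end{lem}

\begin{proof}
For $\vartheta<1$ close to $1$, we have $Ly^\vartheta=\vartheta y^{\vartheta-1}(b^d-(1-\vartheta)a^{dd})>0$. If $U\not\equiv0$ and $\eps$ is small, then $U+\eps y^\vartheta$ attains its maximum at a point of $\{U>0\}$. That point is not in $\partial\HH$, because $U$ is Lipschitz near it. It is not in $\HH$, by \cite[Theorem 9.6]{GT}.
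\end{proof}

We use Lemma \ref{lem:MP} as a comparison principle, by applying it to the positive part of a difference.

\begin{lem}[Estimate on a thin cylinder]\label{lem:strip}
There is a $\delta\in(0,1/4)$ with the following property. Let $U$ be an $F$-subsolution on $\{|x-z|\leq r,\ y\leq\delta r\}$. Suppose that $U\leq M$ there and that $U\leq M'$ on the top face, where $0\leq M'\leq M$. Then
$$
U\leq\tfrac34M+\tfrac14M'+CFr\quad\hbox{for }|x-z|\leq r/2,\ y\leq\delta r.
$$
\end{lem}

\begin{proof}
Let $\phi:=\frac12+y/(2\delta r)-|x-z|^2/r^2$. Then $rL\phi\geq b_0/(2\delta)-C\geq0$ for small $\delta$. Moreover, $\phi\leq1$ on the cylinder, $\phi\leq0$ on its side, and $\phi\geq1/4$ for $|x-z|\leq r/2$. Compare $U$ with $M-(M-M')\phi+F(\delta r-y)/b_0$.
\end{proof}

\begin{lem}[Local maximum principle]\label{lem:LMP}
If $q>0$ and $U$ is an $F$-subsolution on $Q_{2r}(z)$, then
$$
\sup_{Q_r(z)}U\leq C_q\big([U]_{q,Q_{2r}(z)}+Fr\big).
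$$
\end{lem}

\begin{proof}
We may take $z=0$ and $r=1$. Put $J:=[U]_{q,Q_2}+F$. On balls $B_{y/4}(X)$, apply \cite[Theorem 9.20]{GT} to $\Theta(U)$, where $\Theta$ is smooth, convex, and zero near $0$, with $0\leq\Theta'\leq1$. Letting $\Theta$ tend to the identity gives $U\leq Cy^{-d/q}J$ on $Q_{3/2}$. For $1\leq r_1<r_2\leq3/2$, this bound and Lemma \ref{lem:strip}, used with radius $r_2-r_1$, yield
$$
\sup_{Q_{r_1}}U\leq\tfrac34\sup_{Q_{r_2}}U+C(r_2-r_1)^{-d/q}J.
$$
The standard iteration lemma \cite[Lemma 4.3]{HL} finishes the proof.
\end{proof}

\subsection{Two barriers}
The first barrier gives sublinear lower bounds for positive supersolutions.

\begin{lem}[Growth in a cone]\label{lem:cone}
Let $(1-\beta(0))^+<\mu<1$. There is an $\eta\in(0,1)$ such that, near the origin, the function
$$
\Phi:=y^\mu-\eta^\mu|X-(z,0)|^\mu
$$
obeys $L\Phi\gtrsim y^{\mu-1}$ on the cone $\sK_z:=\{\Phi>0\}$. Suppose $U\geq0$ is admissible near $\bar\sK_z\cap\bar Q_r(z)\cap\HH$, with $LU\leq F$ there, and $U\geq T\geq CFr$ on $\sK_z\cap\partial Q_r(z)$. Then
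$$
U(z,y)\gtrsim T(y/r)^\mu\quad\hbox{for }0<y\leq r.
$$
\end{lem}

\begin{proof}
Near the origin, $Ly^\mu\gtrsim y^{\mu-1}$ and $|L|X-(z,0)|^\mu|\lesssim y^{\mu-1}$. This gives the first assertion for small $\eta$. For the second, compare $U$ with $Tr^{-\mu}\Phi$ on $\sK_z\cap Q_r(z)$.
\end{proof}

The second is Caffarelli's barrier, with the scaling appropriate to $L$.

\begin{lem}[Almost domination implies domination]\label{lem:Caf}
There is a $c_1>0$ with the following property. Let $Z=(z,t)\in\bar\HH$ and $B:=B_\rho(Z)\cap\bar\HH$. Suppose $U\in C(\bar B)$ is non-negative on $\{w=0\}$ and admissible on $\Omega\cap B$, with $LU\leq h_0/2$ there. If $U\geq w-c_1\rho^2/(\rho+t)$ on $B$, then $U(Z)\geq w(Z)$. When $B\subset\Omega$, the same holds with $h_0y/b_0$ in place of $w$.
\end{lem}

\begin{proof}
We have $L|X-Z|^2\leq C(\rho+t)$ on $B$. For small $c_1$, Lemma \ref{lem:MP} therefore applies to the positive part of $w-U-c_1|X-Z|^2/(\rho+t)$. The second case is identical.
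\end{proof}

The choice $U=0$ gives non-degeneracy:
\begin{equation}\label{eq:nondeg}
\sup_{B_\rho(Z)\cap\HH}w\geq\frac{c_1\rho^2}{\rho+t},\qquad Z=(z,t)\in\bar\Omega.
\end{equation}

\section{The free boundary near the degenerate boundary}\label{sec:graph}
We establish derivative bounds in \S\ref{subsec:bounds}, classify global solutions in \S\ref{subsec:Liouville}, and prove Theorem \ref{thm:graph} in \S\ref{subsec:graph}.

\subsection{Derivative bounds}\label{subsec:bounds}
Let $\Lambda$ be the closure of $\HH\cap\{w=0\}$. For the Heston operator, the bound \eqref{eq:C11} below is due to \cite{DF}.

\begin{prop}[Weighted derivative bounds]\label{prop:bounds}
Near the origin,
\begin{equation}\label{eq:C11}
|Dw|+y|D^2w|\leq C\quad\hbox{a.e.}
\end{equation}
For a horizontal unit vector $e$, the function $\partial_ew$ is admissible off $\Lambda$, and $|L\partial_ew|\leq C$ there. For an arbitrary unit vector, $|L\partial_ew|\leq C/y$ on $\Omega\cap\HH$.
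\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:growth}
\sup_{B_\rho(Z)\cap\HH}w\leq\frac{C\rho^2}{\rho+t},\qquad Z=(z,t)\in\Lambda.
\end{equation}
By continuity we may assume $t>0$. For $\rho\leq t/4$, the claim follows from \eqref{eq:Harnack}. Otherwise put $R:=5\rho>t$, and fix $N$ so large that $\phi:=Ny-|x-z|^2/R$ obeys $L\phi\geq\sup H$ on $Q_R(z)$.

If $w(z,R)/R$ were sufficiently large, \eqref{eq:Harnack} would give $w\geq R$ on $\bar Q_R(z)\cap\{y\geq R/N\}$. Then $t<R/N$, and $\phi\leq w$ on the whole boundary of $\{|x-z|<R,\ 0<y<R/N\}$. Comparison would yield $w(Z)\geq Nt>0$, a contradiction. Hence $w(z,R)\leq CR$. Chaining \eqref{eq:Harnack} gives $w\leq CR(R/y)^{N'}$ on $Q_{2R}(z)$ for some $N'>0$. Lemma \ref{lem:LMP} with $q=1/(2N')$ now proves \eqref{eq:growth}.

If $0\notin\Lambda$, then \eqref{eq:C11} follows from Definition \ref{defn:solution}. Otherwise let $X\notin\Lambda$ and $\rho:=\dist(X,\Lambda)$, and recall that $Aw=-h$ off $\Lambda$. If $\rho\leq10y$, then $w\leq C\rho^2/y$ on $B_{\rho/20}(X)$, and the interior Schauder estimate gives \eqref{eq:C11} at $X$. If $\rho>10y$, then $Q_{\rho/2}(x)$ misses $\Lambda$ and $w\leq C\rho$ there, so \eqref{eq:Schauder} applies. This proves \eqref{eq:C11}.

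Applying \eqref{eq:Schauder} to horizontal difference quotients shows that $\partial_ew$ is locally of class $C^{2+\alpha_0}_s$ off $\Lambda$ when $e$ is horizontal. The bounds on $L\partial_ew$ follow by differentiating the equation and using \eqref{eq:C11}.
\end{proof}

\subsection{A Liouville theorem}\label{subsec:Liouville}
From now until the end of \S\ref{sec:rates}, $\beta$ and $\ell$ denote their values at the origin. For $t\in[0,\infty]$, define
$$
W_t(y):=\ell\int_0^y\big(1-(t/s)^\beta\big)^+\,ds.
$$

\begin{prop}[Classification of global solutions]\label{prop:Liouville}
Let $W\geq0$ be Lipschitz on $\bar\HH$, belong to $W^{2,p}_{\loc}(\HH)$, and solve $L_0W=h(0)\chi_{\{W>0\}}$. Then $W$ depends only on $y$. If $W$ has a zero, then $W=W_t$ for some $t\in[0,\infty]$.
\end{prop}

\begin{proof}
Fix a horizontal vector $e$. The function $U:=(W(\cdot+e)-W)^+$ is a bounded $0$-subsolution for $L_0$. Suppose that $M:=\sup U>0$. For some $R_k\to\infty$, the functions $W(R_k\,\cdot)/R_k$ converge in $C^1_{\loc}(\HH)$ to a limit $W_\infty\geq0$, with $L_0W_\infty=h(0)$ on $\{W_\infty>0\}$. Hence $U(R_k\,\cdot)\to(\partial_eW_\infty)^+$ locally uniformly on $\HH$.

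Suppose that $\partial_eW_\infty<M$ on $\{|x|\leq1,\ y=\delta\}$. Then Lemma \ref{lem:strip}, with $r=R_k$, bounds $U$ by a fixed number less than $M$ on sets exhausting $\bar\HH$, which is impossible. So $\partial_eW_\infty$ attains its maximum $M$ in $\HH$. Near any point where it does so, $W_\infty>0$ and hence $L_0\partial_eW_\infty=0$. The strong maximum principle gives $\partial_eW_\infty\equiv M$, contradicting $W_\infty\geq0$.

Thus $W(\cdot+e)\leq W$ for every horizontal $e$, so $W=W(y)$. The equation becomes $(y^\beta W')'=\beta\ell y^{\beta-1}\chi_{\{W>0\}}$, and $y^\beta W'\to0$ as $y\downarrow0$. Hence $W'\geq0$, and integration gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}\label{subsec:graph}
Take $X_0=0$. Suppose that $z_k\to0$, $r_k\downarrow0$, and that the functions $w((z_k,0)+r_kX)/r_k$ have zeros in a fixed bounded set. By \eqref{eq:C11} and Proposition \ref{prop:Liouville}, a subsequence converges to some $W_t$, locally uniformly on $\bar\HH$ and in $C^1_{\loc}(\HH)$.

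\smallskip
\emph{Step 1 (Item (1)).} When $z_k=0$, \eqref{eq:nondeg} forces $t=0$, and so $w=\ell y+o(|X|)$. For a horizontal unit vector $e$ and $s>0$, the function $(w(\cdot+se)-w)^+/s$ is a $C$-subsolution, by \eqref{eq:w} and \eqref{eq:C11}. Applying Lemma \ref{lem:LMP} and letting $s\downarrow0$, we obtain
$$
\sup_{Q_r\cap\HH}|D_xw|\leq C\big([D_xw]_{1,Q_{2r}}+r\big).
$$
The right-hand side tends to zero with $r$, because every blow-up equals $\ell y$. The same argument applies at each point of $\Sigma$. Continuity of $D_xw$ at all other points is clear.

\smallskip
\emph{Step 2 (Local monotonicity).} Let $\eps\in(0,1/4)$. We claim that each $Z=(z,t)\in\Gamma\cap\HH$ close enough to the origin has a neighborhood on which
\begin{equation}\label{eq:mono}
\partial_ew\geq0\quad\hbox{for all unit vectors $e$ with }\langle e,e_d\rangle\geq\eps.
\end{equation}
Indeed, as $Z\to0$, the functions $w((z,0)+tX)/t$ converge to $W_1$, by \eqref{eq:nondeg}. Fix $N\in(0,1)$ so small that $|L(Nt\,\partial_ew)|\leq h_0/2$ on $\Omega\cap B_{t/2}(Z)$, and put $\rho:=N\eps/2$. Since $W_1\leq(y-1)^+W_1'$, we have $N\partial_eW_1\geq W_1$ on $B_{2\rho}(e_d)$. Hence $Nt\,\partial_ew\geq w-o(t)$ on $B_{2\rho t}(Z)$. Lemma \ref{lem:Caf} gives $Nt\,\partial_ew\geq w$ on $B_{\rho t}(Z)$, which proves the claim. In particular, near $Z$, the set $\Omega$ is the region above the graph of a $2\eps$-Lipschitz function.

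\smallskip
\emph{Step 3 (The graph).} By Step 1, $w(x,r)>0$ for $|x|\leq r$ when $r$ is small. Let $g(x)$ be the largest $y\in(0,r)$ with $w(x,y)=0$, or $0$ if there is none. By \eqref{eq:mono}, a vertical segment in $\Omega$ cannot have its upper endpoint on $\Gamma\cap\HH$. Hence $w(x,y)=0$ for $0<y\leq g(x)$.

The function $g$ is upper semicontinuous. Near each point where it is positive, it agrees with the function found in Step 2. So $g$ is Lipschitz, and its Lipschitz constant on $B_\rho(0)$ tends to zero with $\rho$. The same holds about every point of $\Sigma$. Near the remaining zeros of $g$ we have $w(\cdot,0)>0$, and thus $g\equiv0$.

\smallskip
\emph{Step 4 (Points of positive height).} Let $Z\in\Gamma\cap\HH\cap Q_r$. By \eqref{eq:C11} and \eqref{eq:nondeg}, any limit of $\rho^{-2}w(Z+\rho X)$ as $\rho\downarrow0$ solves a classical obstacle problem with constant coefficients and has a free boundary point at $0$. By \eqref{eq:mono}, it vanishes on an open cone with vertex $0$. Caffarelli's dichotomy \cite{Caf98} and a diagonal argument show that some such limit is a positive multiple of $(\langle X,\xi\rangle^+)^2$, with $|\xi|=1$. Thus $Z$ is regular.

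Along the corresponding scales, $\eps^{-1}\rho\,\partial_ew\geq w-o(\rho^2)$ on $B_{2\rho}(Z)$ for unit vectors with $\langle e,\xi\rangle\geq\eps$. Lemma \ref{lem:Caf} gives $\partial_ew\geq0$ near $Z$ for these $e$. Since $\eps$ is arbitrary, $g$ is strictly differentiable at the corresponding point. By Step 3 it is strictly differentiable at its zeros as well, so $g\in C^1$. \qed

\section{A boundary Harnack principle and a criterion for regularity of the edge}\label{sec:BH}
By Theorem \ref{thm:graph}, we may shrink our neighborhood so that $|Dg|\leq\eps_0$ and $|D_xw|\leq\eps_0$, with $\eps_0$ as small as we please. Let $\sU(F)$ be the class of continuous functions that vanish on $\{w=0\}$ and are admissible on $\Omega$, with $|LU|\leq F$ there. It contains $\partial_ew$ for horizontal $e$, with $F=C|e|$. If $U\in\sU(F)$, then $U^\pm$ and $|U|$ are $F$-subsolutions. In this section, $z$ denotes a point with $g(z)=0$.

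\subsection{Positive solutions}

\begin{lem}[Carleson and Harnack estimates]\label{lem:Carleson}
Let $U\in\sU(F)$ be non-negative on $Q_{8r}(z)$. Then $U\leq C(U(z,r)+Fr)$ on $Q_{2r}(z)$. If $\eta\geq4\eps_0$, then $U(z,r)\leq C_\eta(U+Fr)$ on $Q_{2r}(z)\cap\{y\geq\eta r\}$.
\end{lem}

\begin{proof}
For $X\in Q_{4r}(z)$ with $y>g(x)$, let $j:=\min\{1,(y-g(x))/r\}$. Join $X$ to $(z,r)$ by moving first vertically and then horizontally. This path is covered by $O(1+\log(1/j))$ balls in $\Omega$ to which \eqref{eq:Harnack} applies. So the ratio of $U(X)+Fr$ to $U(z,r)+Fr$ lies between $j^N/C$ and $Cj^{-N}$, for some $N$. This gives the second assertion. The first follows from Lemma \ref{lem:LMP} with $q=1/(2N)$.
\end{proof}

\begin{lem}[Almost positivity implies positivity]\label{lem:positivity}
There is a $\delta_1\in(0,1)$ such that the following holds when $\eps_0\leq\delta_1/4$. Let $U\in\sU(F)$ and $T>0$ obey $Fr\leq\delta_1T$ and
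$$
U\geq T\quad\hbox{on }Q_{2r}(z)\cap\{y\geq\delta_1r\},\qquad U\geq-\delta_1T\quad\hbox{on }Q_{2r}(z).
$$
Then $U\geq0$ on $Q_r(z)$. If $w$ has a zero in $Q_{2r}(z)$, then $U>0$ on $\Omega\cap Q_r(z)$.
\end{lem}

\begin{proof}
Let $\tilde w:=w$ if $w$ has a zero in $Q_{2r}(z)$, and $\tilde w:=h_0y/b_0$ otherwise. In the first case $w$ also has a zero on the bottom face. So in both cases $\tilde w\leq C_0(y+\delta_1r)$ on $Q_{2r}(z)$, with $C_0$ independent of $\delta_1$. The function $\tilde U:=3C_0rU/T$ obeys $\tilde U\geq\tilde w-5C_0\delta_1r$ on $Q_{2r}(z)$, and $|L\tilde U|\leq3C_0\delta_1$ on $\Omega$. For small $\delta_1$, Lemma \ref{lem:Caf} with $\rho=r$ gives $\tilde U\geq\tilde w$ on $Q_r(z)$.
\end{proof}

\subsection{The criterion}

\begin{prop}[One monotone blow-up suffices]\label{prop:criterion}
Suppose that $r_k\downarrow0$ and $m_k/r_k\to\infty$, and that the functions $m_k^{-1}D_xw(r_k\,\cdot)$ are bounded on $Q_4$, uniformly for large $k$. Suppose also that they converge locally uniformly on $\HH$ to a limit $V$, with $\langle V,e\rangle>0$ for some horizontal unit vector $e$. Then Theorem \ref{thm:edge}\,(1) holds at the origin. Moreover, $\partial_\nu w>0$ on $\Omega$ near the origin, and
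\begin{gather}
D_xw=(\nu+o(1))\,\partial_\nu w\quad\hbox{as }\Omega\ni X\to0,\label{eq:direction}\\
\liminf_{y\downarrow0}y^{-\mu}\partial_\nu w(0,y)>0\quad\hbox{for every }\mu>(1-\beta)^+.\label{eq:lower}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1 (A cone of monotonicity).} By Lemma \ref{lem:LMP} and dominated convergence, $\sup_{Q_{2r_k}}(\partial_ew)^-=o(m_k)$. Hence there is a $\lambda>0$ such that, for large $k$ and all horizontal unit vectors $e'$, Lemma \ref{lem:positivity} applies to $\partial_ew+\lambda\partial_{e'}w$ with $z=0$, $r=r_k$, and $T\asymp m_k$. We conclude that
\begin{equation}\label{eq:cone}
\lambda|D_xw|\leq\partial_ew\quad\hbox{and}\quad\partial_ew>0\qquad\hbox{on }\Omega\cap Q_{r_k}.
\end{equation}
Fix $\mu\in((1-\beta)^+,1)$. For large $k$ and $|z|<r_k/2$, we have $\sK_z\cap\bar Q_{r_k/2}(z)\subset\Omega$, and $\partial_ew\gtrsim m_k$ on $\sK_z\cap\partial Q_{r_k/2}(z)$. Fixing such a $k$ and using Lemma \ref{lem:cone}, we find
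\begin{equation}\label{eq:lowerz}
\partial_ew(z,y)\gtrsim y^\mu\quad\hbox{for small $y$ and all small $z$ with }g(z)=0.
\end{equation}
At a degenerate point, the interior gradient estimate for $w-\ell(z,0)y$ on $B_{y/2}((z,y))$ gives $|D_xw(z,y)|\lesssim y^{1-\eps}$ for every $\eps>0$. So all points of $\Sigma$ near the origin are regular.

\smallskip
\emph{Step 2 (The edge is a Lipschitz graph).} Near the origin, $\partial\HH$ is the disjoint union of $\Sigma$ and the open sets $\{w(\cdot,0)>0\}$ and $\{g>0\}$. The set $\Sigma$ has no interior point $z$. Otherwise $(z,0)\notin\Lambda$, and Proposition \ref{prop:bounds} would give $\partial_ew(z,y)=O(y)$, contrary to \eqref{eq:lowerz}.

Let $\sC\subset\RR^{d-1}$ be the open cone generated by $B_\lambda(e)$. By \eqref{eq:cone}, $w$ is non-decreasing and $g$ is non-increasing in the directions of $\sC$. If $z_1,z_2\in\Sigma$ and $z_2-z_1\in\sC$, then the open set $(z_1+\sC)\cap(z_2-\sC)$ would lie in $\Sigma$, which is impossible. Hence, locally, $w(\cdot,0)>0$ on $z+\sC$ and $g>0$ on $z-\sC$ for each $z\in\Sigma$. It follows that $\Sigma$ is a Lipschitz graph in the direction $e$ which separates these two sets.

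\smallskip
\emph{Step 3 (Decay of oscillation).} Fix a horizontal unit vector $e'$ and a small $z$ with $g(z)=0$. Let $\omega(r)$ be the oscillation of $\partial_{e'}w/\partial_ew$ on $\Omega\cap Q_r(z)$. Let $\lambda_-$ and $\lambda_+$ be the infimum and supremum of this ratio on $\Omega\cap Q_{8r}(z)$; they are bounded by \eqref{eq:cone}. The functions
$$
U_1:=\partial_{e'}w-\lambda_-\partial_ew,\qquad U_2:=\lambda_+\partial_ew-\partial_{e'}w
$$
belong to $\sU(C)$ and are non-negative on $Q_{8r}(z)$. Their sum is $\omega(8r)\partial_ew$. We may suppose that $T_1:=U_1(z,r)\geq U_2(z,r)$. Then $T_1\gtrsim\omega(8r)r^\mu$ by \eqref{eq:lowerz}.

Let $C_*$ be a large constant. If $T_1\leq C_*r$, then $\omega(8r)\lesssim r^{1-\mu}$. Otherwise, Lemma \ref{lem:Carleson} gives $U_1+U_2\lesssim T_1$ on $Q_{2r}(z)$ and $U_1\gtrsim T_1$ on $Q_{2r}(z)\cap\{y\geq\delta_1r\}$. For a fixed small $\vartheta>0$, Lemma \ref{lem:positivity} then shows that $U_1\geq\vartheta(U_1+U_2)$ on $Q_r(z)$. In both cases,
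$$
\omega(r)\leq(1-\vartheta)\,\omega(8r)+Cr^{1-\mu}.
$$
Therefore $\omega(r)\leq Cr^\alpha$ for some $\alpha>0$, uniformly in $z$.

\smallskip
\emph{Step 4 (Conclusion).} By Step 3, $D_xw/\partial_ew$ is uniformly $C^\alpha$ on $\{w(\cdot,0)>0\}$ near the origin. The level sets $\{w(\cdot,0)=t\}$, for small $t>0$, are thus graphs in the direction $e$ with uniformly bounded $C^{1,\alpha}$ norms. They converge to $\Sigma$ as $t\downarrow0$, so $\Sigma$ is $C^{1,\alpha}$. Step 3 with $z=0$ shows that $D_xw/\partial_ew$ has a limit as $\Omega\ni X\to0$, and this limit must be $\nu/\langle\nu,e\rangle$. This gives $\partial_\nu w>0$ and \eqref{eq:direction}. Finally, \eqref{eq:lower} follows from \eqref{eq:lowerz}, since $\mu$ was arbitrary.
\end{proof}

\section{Blow-ups at regular points of the edge}\label{sec:blowup}
In this section we prove Theorem \ref{thm:edge}\,(1) by verifying the hypothesis of Proposition \ref{prop:criterion}.

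\subsection{Normalization}
After a linear change of variables that preserves the coordinate $y$, and division of the equation by $a^{dd}(0)$, we may assume that
$$
L_0=y\Delta+\langle b',D_x\rangle+\beta\partial_y,\qquad b'\in\RR^{d-1}.
$$
This does not affect $\beta$, $\ell$, or the assertion of Theorem \ref{thm:edge}\,(1). The function $v:=w-\ell y$ obeys, by \eqref{eq:w} and \eqref{eq:C11},
\begin{equation}\label{eq:v}
L_0v=-\beta\ell\,\chi_{\{w=0\}}+O(|X|)\quad\hbox{a.e.}
\end{equation}
For a horizontal unit vector $\nu$, put $s:=\langle x,\nu\rangle$ and $\tau:=\langle b',\nu\rangle$, and define
\begin{equation}\label{eq:G}
G(s,y):=(s^2+y^2)^{-\beta/2}e^{\tau\arg(s+iy)},\qquad\arg(s+iy)\in[0,\pi].
\end{equation}
Since $\log G$ is harmonic, one finds
$$
y\Delta G=\frac{(\beta^2+\tau^2)\,y}{s^2+y^2}\,G=-\tau G_s-\beta G_y.
$$
Thus $L_0G=0$. The function $G$ is positive and smooth on $\bar\HH\setminus\{s=y=0\}$, and it blows up on $\{s=y=0\}$.

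\subsection{Limits along good sequences}
Define the continuous, non-decreasing function
$$
m(r):=\sup_{0<\rho\leq r}\rho^{-1}\sup_{Q_\rho}|v|.
$$
By Theorem \ref{thm:graph}, $m(r)\to0$ as $r\downarrow0$. We call a sequence $r_k\to0$ \emph{good} if, with $m_k:=m(r_k)$ and some $\mu\in(0,1)$,
$$
m_k/r_k\to\infty\qquad\hbox{and}\qquad\limsup_{k\to\infty}m(Rr_k)/m_k\leq CR^\mu\quad\hbox{for all }R\geq1.
$$
If the origin is regular, then $m(r)r^{-\mu}$ is unbounded for some $\mu\in(0,1)$. We then obtain a good sequence by letting $r_k$ maximize $m(r)r^{-\mu}$ on $[1/k,r_0]$, for a fixed small $r_0$.

\begin{lem}[Properties of the limit]\label{lem:limit}
Let $r_k$ be a good sequence and $v_k:=v(r_k\,\cdot)/(r_km_k)$. Along a subsequence, $v_k\to v_\infty$ in $C^1_{\loc}(\HH)$ and $v_k(\cdot,0)\to\varphi$ locally uniformly. Moreover:
\begin{enumerate}
\item $L_0v_\infty=0$ on $\HH$, $\varphi\geq0$, and $\varphi(0)=0$. For $R\geq1$ and large $k$, we have $|D_xv_k|\leq CR^\mu$ and $|D_x^2v_\infty|\leq CR^\mu/y$ on $Q_R$.
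\item $D_xv_\infty\not\equiv0$.
\item $\varphi$ is convex, and so is $v_\infty(\cdot,y)$ for each $y>0$.
\item $v_\infty(x+tb',t\beta)\leq\varphi(x)$ for all $x$ and all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $R\geq1$, let $k$ be large, and work on $Q_{4R}$. There $|v_k|\leq CR^{1+\mu}$. Since $v=-\ell y$ on $\{w=0\}$, the zeros of $w(r_k\,\cdot)$ lie in $\{y\leq CR^{1+\mu}m_k\}$. By \eqref{eq:v}, $L_0v_k\leq o(1)$ a.e., and $L_0v_k=o(1)$ away from those zeros. This gives the convergence on $\HH$ and the equation for $v_\infty$.

Next, $|D_xv_k|\leq CR^{1+\mu}/y$ on $Q_{2R}$. This is the interior gradient estimate when $y$ exceeds a large multiple of $R^{1+\mu}m_k$, and it follows from $|D_xv_k|\leq C/m_k$ otherwise. Lemma \ref{lem:LMP}, applied to $|\partial_ew|$ on $Q_{2Rr_k}$ with $q=1/2$, improves the bound to $|D_xv_k|\leq CR^\mu$ on $Q_R$. The remaining assertions follow from this, from $v_k(\cdot,0)\geq0=v_k(0,0)$, and from interior estimates for $D_xv_\infty$.

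(2) Suppose that $D_xv_\infty\equiv0$. Lemma \ref{lem:LMP} gives $\sup_{Q_{r_k}}|D_xw|=o(m_k)$. Choose $\rho_k\leq r_k$ so that $\hat v_k:=v(\rho_k\,\cdot)/(\rho_km_k)$ obeys $\sup_{Q_1}|\hat v_k|\geq1/2$. By the definition of $m$, we have $|\hat v_k(0,y)|\leq y$ for $y\leq1$, and $D_x\hat v_k\to0$ uniformly on $Q_1$.

As in (1), a subsequence of $\hat v_k$ converges locally uniformly on $\HH$ to a solution of $L_0\hat v=0$. On $Q_1$ the limit is a function of $y$ with $|\hat v|\leq y$. It is a linear combination of $1$ and $y^{1-\beta}$ (or $\log y$, if $\beta=1$), so it vanishes. Thus $\hat v_k\to0$ uniformly on $Q_1$, a contradiction.

(3) For a horizontal vector $\xi$, let $S_k:=v_k(\cdot+\xi)+v_k(\cdot-\xi)-2v_k$, and define $S$ in the same way from $v_\infty$. Where $S_k<0$, we have $w(r_k\,\cdot)>0$. Hence, by \eqref{eq:v}, $S_k^-$ is an $o(1)$-subsolution for $L_0$ on each $Q_{2R}$. For $R\geq1+|\xi|$, Lemma \ref{lem:LMP}, dominated convergence, and (1) give
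\begin{equation}\label{eq:second}
\limsup_{k\to\infty}\sup_{Q_R}S_k^-\leq C[S]_{1/2,Q_{2R}}\leq C|\xi|^2R^{\mu-1}.
\end{equation}
Letting $R\to\infty$, we see that $S_k^-\to0$ locally uniformly on $\bar\HH$. This proves (3).

(4) Let a tilde denote convolution in $x$ with a fixed non-negative mollifier. Since $L_0v_k\leq o(1)$ and $D_xv_k$ is locally bounded, we have $(y^\beta\partial_y\tilde v_k)_y\leq Cy^{\beta-1}$ on each $Q_R$. Here $C$ depends on $R$ and on the mollifier. Each $v_k$ is Lipschitz, so integration from $y=0$ gives $\partial_y\tilde v_k\leq C$. In the limit,
$$
\partial_y\tilde v_\infty\leq C\quad\hbox{and}\quad\tilde v_\infty(x,y)\leq\tilde\varphi(x)+Cy\qquad\hbox{on }Q_R.
$$
Let $P:=\langle b',D_x\tilde v_\infty\rangle+\beta\partial_y\tilde v_\infty$, so that $P=-y\Delta\tilde v_\infty$. Put $\mathscr T:=\partial_y-\beta^{-1}\langle b',D_x\rangle$. Then $\mathscr TP=\beta\partial_y^2\tilde v_\infty-\beta^{-1}\langle D_x^2\tilde v_\infty b',b'\rangle$. Therefore, by (3),
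$$
\mathscr T(y^\beta P)=-y^\beta\big(\beta\Delta_x\tilde v_\infty+\beta^{-1}\langle D_x^2\tilde v_\infty b',b'\rangle\big)\leq0.
$$
Since $P$ is bounded above on each $Q_R$, integration along the integral lines of $\mathscr T$ from $\partial\HH$ gives $P\leq0$. Thus $\tilde v_\infty$ is non-increasing in the direction $(b',\beta)$, and $\tilde v_\infty(x+tb',t\beta)\leq\tilde\varphi(x)$. It remains to let the mollifier tend to the Dirac mass.
\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}\,(1)}
By Proposition \ref{prop:criterion} and Lemma \ref{lem:limit}\,(1), it suffices to find a good sequence and a horizontal vector $e$ with $\partial_ev_\infty>0$ on $\HH$. Start with any good sequence, and pass to the subsequence given by Lemma \ref{lem:limit}. The set $K:=\{\varphi=0\}$ is closed and convex and contains $0$. Let $K_\infty:=\bigcap_{R\geq1}K/R$ be its recession cone.

\smallskip
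\emph{Case 1 ($K_\infty$ has interior points).} Let $\xi\in K_\infty$ and $t>0$. By Lemma \ref{lem:limit}\,(4), the convex function $v_\infty(\cdot,t\beta)$ is bounded above on the ray from $tb'$ in the direction $\xi$. It is therefore non-increasing on every line in that direction. So $\partial_\xi v_\infty\leq0$ on $\HH$. Since $K_\infty$ spans $\RR^{d-1}$, Lemma \ref{lem:limit}\,(2) provides a $\xi\in K_\infty$ with $\partial_\xi v_\infty\not\equiv0$. By the strong maximum principle, we may take $e=-\xi/|\xi|$.

\smallskip
\emph{Case 2 ($K_\infty$ lies in a hyperplane $\Pi\subset\RR^{d-1}$).} We pass to larger scales. Along a further subsequence, $M(R):=\lim_km(Rr_k)/m_k$ exists for all dyadic $R\geq1$, and $1\leq M(R)\leq CR^\mu$. Fix $\mu'\in(\mu,1)$, and let $R_j$ maximize $M(R)R^{-\mu'}$ among dyadic $R\geq2^j$. Choose $k(j)$ so large that $r_j':=R_jr_{k(j)}$ obeys
$$
r_j'\leq1/j,\qquad m(r_j')\geq jr_j',\qquad m(2^ir_j')\leq2^{1+i\mu'}m(r_j')\quad\hbox{for }1\leq i\leq j,
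$$
and so large that every zero of $v_{k(j)}(\cdot,0)$ in $B_{jR_j}$ lies within distance $1$ of $K$. Then $r_j'$ is a good sequence, and the zeros of $w(r_j'\,\cdot,0)$ can accumulate only on $K_\infty\subset\Pi$.

Now let $v_j$, $v_\infty$, and $S$ refer to the new sequence. By Theorem \ref{thm:graph}, near any point of $\partial\HH\setminus\Pi$ the function $w(r_j'\,\cdot)$ is positive for large $j$. There $Av=-h+\ell b^d-c\ell y$, which is Lipschitz and vanishes at the origin. So \eqref{eq:Schauder} shows that $v_\infty$ is admissible on $\bar\HH\setminus\Pi$.

The second difference $S\geq0$ is bounded on each $Q_R$, solves $L_0S=0$, and is admissible off $\Pi$ and $\Pi\pm\xi$. Let $G^*$ be the sum of the three translates of \eqref{eq:G} that are singular on these sets. Then $(S-\eps G^*)^+$ is a $0$-subsolution on $\bar\HH$. Apply Lemma \ref{lem:LMP} and let $\eps\downarrow0$. As in \eqref{eq:second}, we obtain $\sup_{Q_R\cap\HH}S\leq C|\xi|^2R^{\mu'-1}$, and hence $S\equiv0$.

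Thus $v_\infty$ is affine in $x$, and $V(y):=D_xv_\infty$ solves $yV''+\beta V'=0$. Because $v_\infty$ is Lipschitz near some point of $\partial\HH$, the function $V$ is Lipschitz up to $y=0$. So $V$ is constant. It is non-zero by Lemma \ref{lem:limit}\,(2), and we take $e=V/|V|$. \qed

\section{The order of contact}\label{sec:rates}
We now prove Theorem \ref{thm:edge}\,(2). By \eqref{eq:direction}, for each $\eps>0$, the function $w$ is non-decreasing and $g$ is non-increasing near the origin in all horizontal directions $e$ with $\langle e,\nu\rangle\geq\eps|e|$. So \eqref{eq:rates} is equivalent to the corresponding statement along any non-tangential approach. The change of variables in \S\ref{sec:blowup} is linear on $\partial\HH$ and shears the graph of $g$ by $O(g)=o(|x|)$. It also preserves \eqref{eq:tau}. We may therefore keep that normalization, in which $\tau=\langle b',\nu\rangle$.

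\subsection{Growth of the normal derivative}
Put $U:=\partial_\nu w$, $T(r):=U(0,r)$, and $s:=\langle x,\nu\rangle$. By \eqref{eq:lower}, $T(r)/r\to\infty$. For fixed $R\geq1$ and $\eta>0$, and small $r$, Lemma \ref{lem:Carleson} and \eqref{eq:direction} give
\begin{equation}\label{eq:T}
|D_xw|\lesssim T(r)\quad\hbox{on }Q_{Rr},\qquad U\gtrsim T(r)\quad\hbox{on }Q_{Rr}\cap\{y\geq\eta r\}.
\end{equation}
The function $w$ has no zeros in $\bar Q_{r/2}(r\nu)$. Applying Lemma \ref{lem:strip} there to $(c_2T(r)-U)^+$, with $c_2$ small and $M'=0$, we obtain
\begin{equation}\label{eq:Tside}
U\gtrsim T(r)\quad\hbox{for }|x-r\nu|\leq r/4,\ 0\leq y\leq r.
\end{equation}
Integration in the direction $\nu$ yields
\begin{equation}\label{eq:trace}
w(r\nu,0)\asymp rT(r).
\end{equation}
Every sequence $r_k\downarrow0$ has a subsequence along which $U(r_k\,\cdot)/T(r_k)$ converges locally uniformly on $\HH$ to a positive solution of $L_0U_0=0$. By \eqref{eq:direction}, $\nu U_0$ is a horizontal gradient, so $U_0=U_0(s,y)$. The bounds \eqref{eq:T} and \eqref{eq:Tside} pass to all such limits, with the same constants.

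\begin{lem}[Exponent of the normal derivative]\label{lem:T}
As $r\downarrow0$, we have $T(r)=r^{\gamma+o(1)}$.
\end{lem}

\begin{proof}
If $\beta\geq1$, this follows from \eqref{eq:lower} and the boundedness of $T$. Let $\beta<1$.

We first describe $U_0$ at the boundary. It is admissible up to $\{s>0,\ y=0\}$, as one sees by applying \eqref{eq:Schauder} first to $w$ and then to $U$. It tends to zero on $\{s<0,\ y=0\}$. Indeed, if $\langle x_1,\nu\rangle<0$, then $U(r_k\,\cdot)$ vanishes on $\partial\HH$ near $x_1$ for large $k$. For $0<\vartheta<1-\beta$, the function $y^\vartheta+|x-x_1|^2$ is a strict supersolution near $(x_1,0)$, and a fixed multiple of it dominates $U(r_k\,\cdot)/T(r_k)$ there.

For $0<\lambda<1-\beta$, define
$$
U_\lambda(s,y):=\int_0^\infty\big(t^{-\beta}-G(s+t,y)\big)\,t^{\lambda+\beta-1}\,dt.
$$
This function is continuous on the closed half-plane and homogeneous of degree $\lambda$. Off the half-line $\{s\leq0,\ y=0\}$, it is smooth and solves $L_0U_\lambda=0$. Clearly $U_\lambda(1,0)>0$. To evaluate $U_\lambda(-1,0)$, split the integral at $t=1$ and substitute $t\mapsto1/t$ in the outer part. With $\mathrm B$ denoting the analytically continued Beta function, the reflection formula gives
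\begin{align*}
U_\lambda(-1,0)&=-e^{\pi\tau}\mathrm B(\lambda+\beta,1-\beta)-\mathrm B(-\lambda,1-\beta)\\
&=\mathrm B(\lambda+\beta,1-\beta)\Big(\frac{\sin\pi(\lambda+\beta)}{\sin\pi\lambda}-e^{\pi\tau}\Big).
\end{align*}
The quotient of sines decreases strictly from $\infty$ to $0$ on $(0,1-\beta)$. So $\gamma$ is well defined, and $U_\lambda(-1,0)$ has the sign of $\gamma-\lambda$.

Suppose $\lambda<\gamma$. Any component of $\{U_\lambda<0\}$ would be a sector whose closure meets the axis only at the origin. Comparison with $-\eps y^{1-\beta}$, which solves the equation and dominates at infinity, rules this out. By the strong maximum principle, $U_\lambda>0$ away from the origin. Lemma \ref{lem:MP} then gives $U_0\leq C_\lambda U_\lambda+\eps G$ on the unit half-disk, for every $\eps>0$. Hence $U_0(0,\rho)\leq C_\lambda\rho^\lambda$ for $\rho\leq1$.

Suppose $\lambda>\gamma$. The component of $\{U_\lambda>0\}$ containing the positive $s$-axis is a sector of opening less than $\pi$. On its unit arc, $U_0\gtrsim1$ by \eqref{eq:T} and \eqref{eq:Tside}. Comparison gives $U_0\gtrsim U_\lambda$ on the truncated sector. By \eqref{eq:Harnack}, $U_0(0,\rho)\geq\rho^\lambda/C_\lambda$ for $\rho\leq1$.

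The constants $C_\lambda$ do not depend on the limit $U_0$. So, given $\eps>0$, we can fix $\rho\in(0,1)$ such that $\rho^{\gamma+\eps}\leq T(\rho r)/T(r)\leq\rho^{\gamma-\eps}$ for all small $r$. Iteration and \eqref{eq:T} complete the proof.
\end{proof}

Together with \eqref{eq:trace}, this proves the first relation in \eqref{eq:rates}.

\subsection{The height of the free boundary}
Let $\zeta\geq0$ be a mollifier in $x$ supported in $B_{r/4}$, with $\int\zeta=1$ and $\int|D\zeta|\leq C/r$. For $j\in\{1,-1,-2\}$, put
$$
\zeta_j:=\zeta(\cdot-jr\nu),\qquad w_j(y):=\int w(x,y)\zeta_j(x)\,dx.
$$
We average \eqref{eq:v} against $\zeta_j$, integrate the term $y\Delta_xw$ by parts once, and use \eqref{eq:T}. For $y\leq r$, this gives
$$
yw_j''+\beta w_j'=\beta\ell\int\chi_{\{y>g(x)\}}\zeta_j\,dx+O(T(r)).
$$
Define
$$
\Theta(t,y):=\ell y-W_t(y)=\ell\int_0^y\min\{1,(t/\sigma)^\beta\}\,d\sigma,
$$
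which is non-decreasing in both variables. Since $w_j$ is Lipschitz, integration from $y=0$ yields
\begin{equation}\label{eq:flux}
w_j(y)-w_j(0)=\ell y-\int\Theta(g(x),y)\zeta_j\,dx+O(yT(r)),\qquad0\leq y\leq r.
\end{equation}
For small $r$, we have $g=0$ on the support of $\zeta_1$, and $w_{-1}(0)=w_{-2}(0)=0$.

For the upper bound, subtract \eqref{eq:flux} for $j=-1$ from \eqref{eq:flux} for $j=1$, at $y=r$. By \eqref{eq:T}, we obtain $\int\Theta(g,r)\zeta_{-1}\lesssim rT(r)$.

For the lower bound, fix $\mu\in((1-\beta)^+,1)$. By Lemma \ref{lem:cone} for $L_0$, every limit $U_0$ obeys $U_0(s,\rho)\geq2c_3\rho^\mu$ for $|s|\leq3$ and $\rho\leq1$, with a fixed $c_3>0$. So, for fixed $\rho$ and small $r$, we have $U(x,\rho r)\geq c_3\rho^\mu T(r)$ for $|x|\leq3r$. Hence \eqref{eq:flux} with $j=-1,-2$ gives
$$
\int\Theta(g,r)\zeta_{-2}\geq w_{-1}(\rho r)-w_{-2}(\rho r)-C\rho rT(r)\geq(c_3\rho^\mu-C\rho)\,rT(r).
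$$
We fix $\rho$ so that the last coefficient is positive.

By monotonicity, $g\geq g(-r\nu/4)$ on the support of $\zeta_{-1}$, and $g\leq g(-3r\nu)$ on the support of $\zeta_{-2}$. Therefore
$$
\Theta\big(g(-r\nu/4)/r,\,1\big)\lesssim T(r)\lesssim\Theta\big(g(-3r\nu)/r,\,1\big).
$$
Now $g(-r\nu)/r\to0$, and $\Theta(t,1)=t^{\min\{1,\beta\}+o(1)}$ as $t\downarrow0$. By Lemma \ref{lem:T},
$$
g(-r\nu)/r=r^{\gamma/\min\{1,\beta\}+o(1)}.
$$
Since $\gamma=0$ when $\beta\geq1$, this is the second relation in \eqref{eq:rates}. The proof of Theorem \ref{thm:edge} is complete. \qed

\section{Generic regularity}\label{sec:generic}
We attach a subscript $t$ to objects defined by $u_t$. In particular, $\ell_t=(h-t)/b^d$ is decreasing in $t$. The proof of Theorem \ref{thm:generic} rests on the fact that the solutions separate at a sublinear rate, whereas at degenerate points they are linear up to an almost quadratic error.

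\begin{lem}[Separation of solutions]\label{lem:separation}
Let $(1-\beta_*)^+<\mu<1$ and $(z,0)\in\Sigma_t$. There is a $c_4>0$, depending on $(z,t)$, such that
$$
u_{t'}(z,y)-u_t(z,y)\geq c_4(t'-t)y^\mu\quad\hbox{for all }t'>t\hbox{ in }I\hbox{ and }0<y\leq c_4.
$$
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:cone} with $(z,0)$ as the origin. By Theorem \ref{thm:graph}, $\sD:=\sK_z\cap Q_r(z)$ lies in $\Omega_t$ for a small fixed $r$. There $U:=u_{t'}-u_t\geq0$ obeys $AU\geq t'-t$ a.e. The function $\Psi:=\Phi-r^{\mu-2}|X-(z,0)|^2$ is bounded and non-positive on $\partial\sD$, and $L\Psi\geq-C_r$ on $\sD$.

Let $k:=\eps(t'-t)$. On the set $\{k\Psi>U\}$, we have $LU=cU-AU\leq Ck-(t'-t)$. So $L(k\Psi-U)\geq0$ on that set if $\eps$ is small, independently of $t'$. By Lemma \ref{lem:MP}, $U\geq k\Psi$ on $\sD$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
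Fix $\mu\in((1-\beta_*)^+,1)$ and $\eps\in(0,1-\mu)$, and put $\sigma:=2-\mu-\eps>1$. For each integer $j\geq1$, let $E_j$ be the set of pairs $(z,t)$ with $|z|\leq j$ such that:
\begin{itemize}
\item $(z,0)$ is a degenerate point of $u_t$, and $Q_{2/j}(z)\subset\underline\sO$;
\item $|w_t-\ell_t(z)y|\leq j|X-(z,0)|^{2-\eps}$ on $Q_{2/j}(z)$;
\item $\ell_t$ is $j$-Lipschitz on $B_{2/j}(z)$;
\item Lemma \ref{lem:separation} holds with $c_4=1/j$.
\end{itemize}
Every degenerate point of every $u_t$ gives a pair in some $E_j$.

Let $(z,t)$ and $(z',t')$ belong to $E_j$, with $t'>t$ and $|z-z'|\leq\rho\leq1/j$. Then
$$
j^{-1}(t'-t)\rho^\mu\leq w_{t'}(z,\rho)-w_t(z,\rho)\leq\big(\ell_{t'}(z')-\ell_t(z)\big)\rho+Cj\rho^{2-\eps}\leq C_j\rho^{2-\eps},
$$
because $\ell_{t'}(z')\leq\ell_t(z')\leq\ell_t(z)+j\rho$. Thus $t'-t\leq C_j\rho^\sigma$.

For large $i$, cover $\{|z|\leq j\}$ by $O(2^{i(d-1)})$ cubes of diameter $2^{-i}$. For each cube, the parameters $t$ of the pairs in $E_j$ above it lie in an interval of length $O(2^{-i\sigma})$. Let $N_i(t)$ be the number of these intervals that contain $t$. Then the slice $\{z:(z,t)\in E_j\}$ is covered by $N_i(t)$ of the cubes, and $\int N_i\,dt=O(2^{i(d-1-\sigma)})$. Hence, for each $n>d-1-\sigma$,
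$$
\sum_i2^{-in}N_i(t)<\infty\quad\hbox{for almost every }t.
$$
If $d=2$, we may take $n=0$, and the slice is empty for almost every $t$. The edge then consists of regular points, which are isolated by Theorem \ref{thm:edge}. If $d\geq3$, the slice has zero $n$-dimensional Hausdorff measure for almost every $t$. We conclude by taking the union over $j$ and letting $\sigma\uparrow1+\min\{1,\beta_*\}$ and $n\downarrow d-2-\min\{1,\beta_*\}$ along sequences.
\end{proof}

\end{document}
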